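# A short proof of the $L^p$ projection centroid conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>1$ and let $K$ be a convex body such that $\Gamma_p\Pi_p^\circ K$ is a dilate of $K$. We give a short, self-contained proof that $K$ is an origin-symmetric ellipsoid. The proof applies Hölder's inequality to the map that reverses parallel chords, and then uses Fubini's theorem. It needs no deformation, first-variation formula or curvature. A supplement covers $p=1$.

## 1. Introduction

Let $n\ge2$ and $p\ge1$. Let $\mathcal K_o^n$ be the class of convex bodies in $\mathbb R^n$ with the origin in their interior, and let $h_K$ be the support function of $K$. A point $x\in\partial K$ is *regular* if it has a unique outer unit normal $\nu_x$. Almost every boundary point is regular with respect to surface measure $\mathcal H^{n-1}$.

The $L^p$ projection body and the $L^p$ centroid body are defined by
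$$
h_{\Pi_pK}(z)^p=\alpha_{n,p}\int_{\partial K}|\nu_x\cdot z|^p\,h_K(\nu_x)^{1-p}\,d\mathcal H^{n-1}(x),
\qquad
h_{\Gamma_pL}(u)^p=\frac{\beta_{n,p}}{|L|}\int_L|u\cdot z|^p\,dz .
$$
The positive constants $\alpha_{n,p},\beta_{n,p}$ play no role here. The polar of $\Pi_pK$ is $\Pi_p^\circ K=\{z:h_{\Pi_pK}(z)\le1\}\in\mathcal K_o^n$.

Lutwak, Yang and Zhang [LYZ, §7] conjectured the following.

**Theorem.** *Let $n\ge2$, $1<p<\infty$ and $K\in\mathcal K_o^n$. If $\Gamma_p\Pi_p^\circ K=cK$ for some $c>0$, then $K$ is an origin-symmetric ellipsoid.*

### Previous results

The question for $p=1$ is due to Lutwak [L]. Ivaki [I] answered it in the plane, and locally in higher dimensions.

Milman, Shabelman and Yehudayoff [MSY] introduced a general method for such problems. It views the equation as an Euler–Lagrange equation and tests it along continuous Steiner symmetrization. In their concluding section they apply the method to Lutwak's question and to the companion equation $\Pi_p^\circ\Gamma_pL=cL$. The Theorem is equivalent to the classification of solutions of this companion equation, by the substitutions $L=\Pi_p^\circ K$ and $K=\Gamma_pL$. That route needs a first-variation formula. It also needs the behaviour of $|\Gamma_pL|$ under parallel chord movements, with its equality case, for which see Campi and Gronchi [CG].

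Dai and Wang [DW] proved the Theorem as stated. They use the $C^2_+$ regularity of centroid bodies and differentiate $|\Pi_p^\circ K_t|$ along a continuous Steiner symmetrization $K_t$. They then prove monotonicity and differentiability in $t$ of chord lengths of $\Pi_p^\circ K_t$, and convexity in $t$ of $h^p_{\Pi_pK_t}$.

Independently, Lin and Xing [LX] proved the case $n\ge3$, $1<p<n$, using shadow systems, an $L^p$ "Projection Rolodex" and Ball's harmonic Prékopa–Leindler inequality. Frank, Li and Yang [FLY, §2] proved a related rigidity result for the affine Sobolev inequality, also by continuous Steiner symmetrization.

### What is new

The contribution of this note is the proof. All the arguments in general dimension just described, apart from Ivaki's local one, construct a one-parameter family of bodies and differentiate a functional along it. We work with two fixed bodies, $K$ and a dilate $L$ of $\Pi_p^\circ K$.

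Each regular boundary point of $K$ is a weighted integral of the points of $L$. We reverse the chords of $L$ inside this integral. Unless the reversal is linear, this moves the point into the interior of $K$, and one integration then gives a contradiction.

No result from the papers above is used. Apart from elementary facts about convex sets, we need only Hölder's inequality with its equality case, Fubini's theorem, and differentiation under the integral sign.

Two ideas are borrowed. Following the points of $\Gamma_pL$ as the points of $L$ move along parallel lines is the idea behind [CG], and inequality (7) below takes the place of their convexity theorem. The last step is the classical Bertrand–Brunn characterization of ellipsoids, whose standard short proof we include.

## 2. Proof of the Theorem

By hypothesis, there is a dilate $L$ of $\Pi_p^\circ K$ such that
$$
h_K(u)=\Big(\int_L|u\cdot z|^p\,dz\Big)^{1/p}\qquad(u\in\mathbb R^n).\tag{1}
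$$
Since $L$ is a dilate of $\Pi_p^\circ K$, the $C^1$ function
$$
H(z)=\frac1p\int_{\partial K}|\nu_x\cdot z|^p\,h_K(\nu_x)^{1-p}\,d\mathcal H^{n-1}(x)
\quad\text{is constant on }\partial L.\tag{2}
$$

For regular $x\in\partial K$, put
$$
\psi_x(z)=h_K(\nu_x)^{1-p}\,|\nu_x\cdot z|^{p-1}\operatorname{sgn}(\nu_x\cdot z).
$$
This kernel is bounded on $\partial K\times L$. By (1), $\|\psi_x\|_{L^q(L)}=1$, where $q=p/(p-1)$.

By (1), $h_K$ is differentiable away from the origin. The nonnegative function $u\mapsto h_K(u)-x\cdot u$ vanishes at $\nu_x$, so $x=\nabla h_K(\nu_x)$. Differentiating (1) and (2) therefore gives
$$
x=\int_L\psi_x(z)\,z\,dz,
\qquad
\nabla H(z)=\int_{\partial K}\psi_x(z)\,\nu_x\,d\mathcal H^{n-1}(x).\tag{3}
$$

For a unit vector $\xi$, let $\sigma_\xi:\operatorname{int}L\to\operatorname{int}L$ be the map that reflects each chord of $L$ parallel to $\xi$ in its own midpoint. It is continuous, and it preserves Lebesgue measure by Fubini's theorem.

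**Claim.** *Every $\sigma_\xi$ is the restriction of a linear map.*

Choose orthonormal coordinates with $\xi=e_n$, and write $z=(z',z_n)$. Then $\sigma=\sigma_\xi$ has the form
$$
\sigma(z)=(z',\,m(z')-z_n),
$$
where $m(z')$ is the sum of the heights of the two endpoints of the chord of $L$ over $z'$. The function $m$ is bounded. Let $D$ be the interior of the projection of $K$ onto $e_n^\perp$. Suppose, for a contradiction, that $\sigma$ is not linear.

**Step 1: Hölder's inequality.** Let $x\in\partial K$ be regular, with $x'\in D$. Define
$$
x^*=\int_L\psi_x(z)\,\sigma(z)\,dz,
\qquad
M(x)=\int_L\psi_x(z)\,m(z')\,dz .
$$
The first formula in (3) gives
$$
x^*=(x',\,M(x)-x_n).\tag{4}
$$
Since $\sigma$ preserves measure, Hölder's inequality and (1) give, for every $u\in\mathbb R^n$,
$$
u\cdot x^*=\int_L\psi_x(z)\,\big(u\cdot\sigma(z)\big)\,dz
\le\Big(\int_L|u\cdot\sigma(z)|^p\,dz\Big)^{1/p}=h_K(u).\tag{5}
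$$
Thus $x^*\in K$.

In fact $x^*\in\operatorname{int}K$. Otherwise, let $u$ be an outer normal of $K$ at $x^*$. Then $u_n\ne0$, because $x^*$ projects into the open set $D$. For this $u$, equality holds in (5). The equality case of Hölder's inequality gives a constant $\lambda$ such that
$$
u'\cdot z'+u_n\big(m(z')-z_n\big)=u\cdot\sigma(z)=\lambda\,\nu_x\cdot z
$$
almost everywhere in $\operatorname{int}L$, and hence everywhere by continuity. Since $u_n\neq0$, this makes $m$ linear. Then $\sigma$ is linear, contrary to our assumption.

**Step 2: Fubini's theorem.** For $y\in D$, let $a=a(y)$ and $b=b(y)$ be the top and bottom endpoints of the chord of $K$ over $y$. Both are regular for almost every $y$. For such $y$, Step 1 shows that $a^*$ and $b^*$ lie strictly between $b$ and $a$. In particular $a_n^*>b_n$ and $b_n^*<a_n$. By (4), this says
$$
M(a)>a_n+b_n>M(b).\tag{6}
$$

On the upper and lower parts of $\partial K$ we have $(\nu_x\cdot e_n)\,d\mathcal H^{n-1}=dy$ and $-dy$, respectively. At all other regular points, $\nu_x\cdot e_n=0$. So the second formula in (3) gives
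$$
\partial_nH(z)=\int_D\big(\psi_{a(y)}(z)-\psi_{b(y)}(z)\big)\,dy .
$$
Multiply by $m(z')$, integrate over $L$, and use (6):
$$
\int_L m(z')\,\partial_nH(z)\,dz=\int_D\big(M(a(y))-M(b(y))\big)\,dy>0.\tag{7}
$$
But on each vertical chord of $L$ the factor $m$ is constant, and by (2) the function $H$ takes the same value at both endpoints. Integrating first in $z_n$ shows that the left side of (7) is zero. This contradiction proves the Claim.

**Step 3: the ellipsoid.** The matrix $A=\int_Lzz^{T}dz$ is positive definite. Each $\sigma_\xi$ is linear and preserves Lebesgue measure on $L$, so $\sigma_\xi A\sigma_\xi^T=A$. Hence $\sigma_\xi$ is an isometry of the inner product $\langle v,w\rangle=v^TA^{-1}w$.

The range of $\sigma_\xi-I$ is $\mathbb R\xi$, so $\sigma_\xi$ is the orthogonal reflection along $\xi$ for this inner product. These reflections generate its orthogonal group, and they all preserve $L$. Therefore $L$ is a centered ball for $\langle\cdot,\cdot\rangle$. That is, $L=TB^n$, where $B^n$ is the Euclidean unit ball and $T\in GL(n)$.

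By (1), $h_K(u)$ is then a constant multiple of $|T^Tu|$. Thus $K$ is an origin-symmetric ellipsoid. $\qquad\blacksquare$

## 3. Supplements

The proof of the Theorem is complete. The same argument also recovers the related results of [MSY].

**The Theorem holds for $p=1$.** Now $\psi_x(z)=\operatorname{sgn}(\nu_x\cdot z)$ and $q=\infty$. Since hyperplanes are null sets, $h_K$ is still differentiable away from the origin, and the first formula in (3) holds. The function $H$ is Lipschitz. By Fubini's theorem, for almost every $z$ we have $\nu_x\cdot z\ne0$ for almost every $x$. So the second formula in (3) holds for almost every $z$.

We prove the Claim directly. Formulas (4) and (5) still hold, and they give (6) with weak inequalities. The identity in (7) also holds, and its left side is still zero. Hence $M(a)=a_n+b_n$, that is, $a^*=b$, for almost every $y\in D$.

Every boundary point of $K$ is regular. Indeed, if $u$ and $v$ are outer unit normals at the same point, then
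$$
\int_L|v\cdot z|\,dz=h_K(v)=v\cdot\nabla h_K(u)=\int_L\operatorname{sgn}(u\cdot z)\,(v\cdot z)\,dz,
$$
which forces $u=v$. Consequently $\nu_x$ and $M(x)$ are continuous in $x$, and $a^*=b$ for every $y\in D$. Moreover, every unit vector with positive last coordinate equals $\nu_{a(y)}$ for some $y\in D$.

Equality in (5), with $x=a$ and $u=\nu_b$, gives
$$
(\nu_a\cdot z)\,\big(\nu_b\cdot\sigma(z)\big)\ge0\qquad(z\in\operatorname{int}L).
$$
By continuity, $\nu_b\cdot\sigma(z)=0$ on the section $\nu_a^\perp\cap\operatorname{int}L$. Both normals have nonzero last coordinate. So $m$ agrees with a linear function on the projection of this section, which is a neighbourhood of $0$ in $e_n^\perp$.

These linear functions all agree near $0$, so they do not depend on $y$. As $y$ varies, $\nu_a^\perp$ runs through all non-vertical hyperplanes through the origin, so the projected sections cover the domain of $m$. Thus $m$ is linear. This proves the Claim, and Step 3 is unchanged. $\qquad\blacksquare$

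**The companion equation.** Let $p\ge1$, and let $S$ be a star body with $\Pi_p^\circ\Gamma_pS=cS$ for some $c>0$. Then $K=\Gamma_pS$ satisfies $\Gamma_p\Pi_p^\circ K=cK$. Step 3 shows that $\Pi_p^\circ K=cS$ is an origin-symmetric ellipsoid, and hence so is $S$.
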